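\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{On the mixing of particle Gibbs samplers with backward sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the order of the convergence rate of the particle Gibbs sampler with backward sampling, for every population size $N\geq2$ and every time horizon $n$. After $k$ iterations, the total variation distance to the target Feynman-Kac measure is at most $(n+1)\left(c/(c+N-1)\right)^k$, where $c$ depends on neither $n$ nor $N$. Thus two particles already give a spectral gap that is uniform in the horizon and a mixing time of order $\log n$. The dependence on $n$ and the order $1/N$ of the rate are both optimal. The potential functions and the transition densities may vanish, and mixing is only required over several time steps. We also prove, for large $N$, a conjecture of Karjalainen, Lee, Singh and Vihola on the independent maximal coupling of two such samplers.
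\end{abstract}

\section{Introduction}

The particle Gibbs sampler of Andrieu, Doucet and Holenstein~\cite{adh} is a Markov chain on trajectories of length $n$. Each transition runs a system of $N$ particles, one of which is frozen along the current trajectory, and extracts a new trajectory from this system. The original algorithm extracts an ancestral line. The variant of Whiteley~\cite{whiteley} draws the new trajectory backward in time, and has the same transition kernel as the ancestor sampling method of Lindsten, Jordan and Sch\"on~\cite{ljs}.

Del Moral, Kohn and Patras~\cite{dkp} identified both algorithms with Gibbs samplers of many-body Feynman-Kac measures. Under a stability condition, their main theorem bounds the distance to equilibrium of the ancestral chain after $k$ iterations by
\begin{equation}\label{dkp-bound}
(cn/N)^k\qquad\mbox{for } N>cn .
\end{equation}
Uniform ergodicity was first proved by Chopin and Singh~\cite{cs}, and estimates with the same linear scaling of $N$ appear in~\cite{alv,ldm}. For the ancestral chain the ratio $n/N$ cannot be improved (see Section~\ref{sec-last}). To remove the horizon from the rate one has to change the algorithm, for instance by blocking~\cite{slm}, or to exploit the backward pass.

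Lee, Singh and Vihola~\cite{lsv} showed that the backward sampler mixes in $O(n)$ iterations with a large but fixed number of particles. To our knowledge, the best estimate to date is that of Karjalainen, Lee, Singh and Vihola~\cite[Theorem 1]{klsv}, which we quote from the arXiv version:
\begin{equation}\label{klsv-bound}
(n+1)\left(c\,\log^2N/\sqrt N\right)^k\qquad\mbox{for } N\geq N_{\min}.
\end{equation}
Both results assume that all potential functions and one-step transition densities are bounded above and away from zero, and the threshold on $N$ depends on these bounds. They do not cover small populations, and the correct dependence on $N$ is left open in~\cite{klsv}. Recent work on this sampler concerns the tuning of $N$~\cite{lv} and Metropolized backward passes~\cite{corenflos}.

We prove that the backward sampler satisfies the estimate
$$
(n+1)\left(\frac{c}{c+N-1}\right)^k\qquad\mbox{for every } N\geq2 .
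$$
Compared with (\ref{dkp-bound}), the horizon has left the rate. Compared with (\ref{klsv-bound}), there is no threshold on $N$, the rate has the optimal order $1/N$, and the assumptions are weaker.

The proof has two independent parts. For a fixed $N$, we show that the sampler can be simulated after erasing randomly chosen blocks of the frozen trajectory, and that this erasure destroys a fixed proportion of the relative entropy. This part borrows from the comparison of channels with erasure channels~\cite{pw} and from block factorizations of entropy~\cite{cp}. For large $N$, we follow~\cite{klsv} in seeking a contraction of the Hamming distance, and we use a coupling proposed there. The new estimate is that changing one frozen state changes, on average, only a bounded number of particles over the whole time interval.

Section~\ref{sec-statements} describes the models and states the results. Section~\ref{sec-prelim} collects some properties of Feynman-Kac semigroups. Sections~\ref{sec-entropy} and~\ref{sec-coupling} contain the entropy and the coupling estimates, and Section~\ref{sec-proofs} combines them. Section~\ref{sec-last} shows that none of our three assumptions can be omitted and lists some open questions.

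\section{Presentation of the models and statement of the results}\label{sec-statements}

\subsection{Feynman-Kac measures}

Let $(S_t)_{t\geq0}$ be standard Borel spaces, $\eta_0$ a probability on $S_0$, $M_t$ a Markov kernel from $S_{t-1}$ to $S_t$, and $G_t\geq0$ a bounded measurable function on $S_t$. Assuming $\eta_t(G_t)>0$ at each step, we define
$$
\oG_t=G_t/\eta_t(G_t),\qquad \oQ_{t+1}(u,dv)=\oG_t(u)M_{t+1}(u,dv),\qquad \eta_{t+1}=\eta_t\oQ_{t+1}.
$$
The target is the Feynman-Kac measure on trajectories $x=(x_0,\ldots,x_n)$,
$$
\pi(dx)=\eta_0(dx_0)\,\oQ_1(x_0,dx_1)\cdots\oQ_n(x_{n-1},dx_n).
$$
Backward sampling requires transition densities. We normalize them so that
\begin{equation}\label{normalization}
M_t(u,dv)=p_t(u,v)\,\eta_t(dv),\qquad q_t(u,v):=\oG_{t-1}(u)\,p_t(u,v),\qquad \eta_{t-1}\left(q_t(\cdot,v)\right)=1
\end{equation}
for all $u,v$. Given a density $H_t$ of $M_t$ with respect to another measure, one takes $p_t(u,v)=H_t(u,v)/\eta_{t-1}(\oG_{t-1}H_t(\cdot,v))$; this does not change the algorithm. The multi-step densities are
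\begin{equation}\label{multistep}
p_{s,s+1}=p_{s+1},\qquad p_{s,t+1}(u,v)=\eta_t\left(p_{s,t}(u,\cdot)\,q_{t+1}(\cdot,v)\right),\qquad q_{s,t}(u,v)=\oG_s(u)\,p_{s,t}(u,v).
\end{equation}
Our regularity condition is the following.

\medskip\noindent{\bf (A)} {\em There are $\kappa\geq1$ and an integer $\ell\geq1$ such that, for all $t\geq0$ and all $u,v$,}
$$
({\rm A}_1)\quad \oG_t(u)\leq\kappa,\qquad({\rm A}_2)\quad p_{t+1}(u,v)\leq\kappa,\qquad({\rm A}_3)\quad p_{t,t+\ell}(u,v)\geq1/\kappa .
$$
We write {\bf (S)} for the special case in which $\ell=1$ and $\oG_t\geq1/\kappa$. The strong mixing assumption of~\cite{lsv,klsv} implies (S). The terminal potential used in those articles is included by adding a one-point state space at the end.

Condition (A) covers further standard models. One example is a primitive transition matrix on a finite set, with zero entries allowed, with $\eta_0$ of full support and uniformly bounded ratios $G_t(u)/G_t(v)$. Another is a real signal with bounded drift and two-sided exponential noise, with Gaussian or indicator likelihoods satisfying $({\rm A}_1)$.

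\subsection{Frozen trajectories and backward sampling}

Fix $N\geq2$ and $n\geq0$. The state space of the sampler is $E=\{G_0>0\}\times\cdots\times\{G_{n-1}>0\}\times S_n$. Given $x\in E$, one transition $x\leadsto y$ consists of two passes.

{\em Forward pass.} For $t=0,\ldots,n$, set $\xi_t^1=x_t$ and draw the {\em free} particles $\xi_t^2,\ldots,\xi_t^N$ independently from $\zeta_t$, where
$$
\zeta_0=\eta_0,\qquad \zeta_{t+1}=\frac{m_t\oQ_{t+1}}{m_t(\oG_t)},\qquad m_t=\frac1N\sum_{1\leq i\leq N}\delta_{\xi_t^i}.
$$

{\em Backward pass.} Draw $J_n$ uniformly in $\{1,\ldots,N\}$. For $t=n-1,\ldots,0$, draw $J_t=j$ with probability proportional to $q_{t+1}(\xi_t^j,\xi_{t+1}^{J_{t+1}})$, and set $J_t=1$ if all these weights vanish. Return $y_t=\xi_t^{J_t}$, $0\leq t\leq n$.

\medskip
We denote the resulting kernel on $E$ by $\KK$; it is written $\KK_n^\flat$ in~\cite{dkp}. We use the duality formula of~\cite{dkp} in the following form (see also~\cite[Proposition 9]{cs}). Let $x\sim\pi$, and relabel the particles at each time uniformly at random. Then the populations have the {\em many-body law}, which is the law of the particle system with no frozen particle, weighted by $\prod_{t<n}m_t(\oG_t)$. Given the populations, $x$ and $y$ are independent and identically distributed. In particular $\KK$ is reversible with respect to $\pi$.

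\subsection{Main results}

We write $\Vert\cdot\Vert$ for half the total variation of a signed measure, so that $\Vert\mu-\nu\Vert=\sup_A|\mu(A)-\nu(A)|$ for probabilities. The Dobrushin coefficient is $\beta(\KK)=\sup_{x,x'}\Vert\KK(x,\cdot)-\KK(x',\cdot)\Vert$, the relative entropy is $\Ent(\mu|\pi)$, and $\LL^2_0(\pi)$ is the space of centered square integrable functions.

\begin{theo}\label{theo-main}
Assume {\rm (A)}. There is $c\geq1$, depending only on $(\kappa,\ell)$, such that for all $N\geq2$, $n\geq0$ and $k\geq1$,
\begin{equation}\label{main}
\sup_{x\in E}\Vert\KK^k(x,\cdot)-\pi\Vert\leq\beta(\KK^k)\leq(n+1)\left(\frac{c}{c+N-1}\right)^k,\qquad
\Vert\KK\Vert_{\LL^2_0(\pi)}\leq\frac{c}{c+N-1}.
\end{equation}
Moreover, there is $\varepsilon>0$, depending only on $(\kappa,\ell,N)$, such that $\Ent(\mu\KK|\pi)\leq(1-\varepsilon)\,\Ent(\mu|\pi)$ for every probability $\mu$ on $E$.
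\end{theo}

The next result shows that (\ref{main}) has the right order. Its second part extends the product example of~\cite{klsv}, by the same argument.

\begin{theo}\label{theo-lower}
If $\eta_n$ is not a Dirac mass, then $\Vert\KK\Vert_{\LL^2_0(\pi)}\geq1/N$. If {\rm (S)} holds and $\eta_0,\ldots,\eta_n$ have no atoms, then for every $x\in E$,
\begin{equation}\label{lower}
\Vert\KK^k(x,\cdot)-\pi\Vert\geq1-\left(1-(\kappa^4N)^{-k}\right)^{n+1}.
\end{equation}
\end{theo}

Let $k_{\rm mix}$ be the first $k$ for which the left-hand side of (\ref{main}) is at most $1/4$. In the setting of (\ref{lower}), the two theorems give
$$
\frac{\log(n+1)}{\log(\kappa^4N)}\leq k_{\rm mix}\leq\left\lceil\frac{\log(4(n+1))}{\log(1+(N-1)/c)}\right\rceil .
$$
Hence $k_{\rm mix}$ is of order $1+\log(n+1)/\log N$ in the whole range of the parameters. It is equivalent to $\log n/\log N$ when $N$ and this ratio both tend to infinity.

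Our last result concerns the {\em independent maximal coupling} of two transitions started from $x$ and $x'$, introduced in~\cite{klsv} for unbiased estimation. The pairs of free particles $(\xi_t^i,\xi_t^{\prime i})$ are drawn independently from a maximal coupling of $\zeta_t$ and $\zeta'_t$. Each pair of backward indices is drawn from a maximal coupling as well. It is conjectured in~\cite{klsv} that, for $N$ large enough, the coupled chains meet after $O(\log n)$ iterations. Let $d(x,x')=\#\{t:x_t\neq x'_t\}$.

\begin{theo}\label{theo-imc}
Assume {\rm (S)}. There are $C$ and $N_0$, depending only on $\kappa$, such that for $N\geq N_0$ the independent maximal coupling satisfies $\EE\,d(y,y')\leq(C/N)\,d(x,x')$. Consequently its meeting time $\tau$ satisfies $\PP(\tau>k)\leq(n+1)(C/N)^k$.
\end{theo}

\section{Feynman-Kac semigroups}\label{sec-prelim}

Condition (A) is in force in Sections~\ref{sec-prelim}--\ref{sec-coupling}. Constants $C$ may change from line to line. They depend only on $(\kappa,\ell)$ and on the parameters shown as subscripts. For $s\leq t$ we put
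$$
\oQ_{s,t}=\oQ_{s+1}\cdots\oQ_t,\qquad h_{s,t}=\oQ_{s,t}(1),\qquad\Phi_{s,t}(\zeta)=\zeta\oQ_{s,t}/\zeta(h_{s,t}).
$$
By (\ref{normalization}) and (\ref{multistep}), for $s<r<t$,
\begin{equation}\label{chapman}
\eta_r\left(q_{r,t}(\cdot,v)\right)=1,\qquad p_{s,t}(u,v)=\eta_r\left(p_{s,r}(u,\cdot)\,q_{r,t}(\cdot,v)\right).
\end{equation}
Taking $r=s+1$ gives $p_{s,t}\leq\kappa$, and hence $h_{s,t}\leq\kappa^2$.

To avoid boundary cases, we fix $n$ and extend the model to $t\in\ZZ$. For $t\notin[0,n]$ we replace $S_t$ by a single point. We let $M_0$ send that point to $\eta_0$, and we take $G_t=1$ for $t<0$ and $t\geq n$. This changes neither $\pi$ nor $\KK$, and the backward pass may be started from any index at any time after $n$.

In the extended model $p_{s,s+\ell}=1$ if $s<0$ or $s\geq n$. If $0\leq s<n<s+\ell$, it equals $M_{s+1}(h_{s+1,n})$. This is at least $\kappa^{-3}$, because in the original model
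$$
\kappa^{-1}\leq M_{s+1}(h_{s+1,s+\ell})\leq\kappa^2M_{s+1}(h_{s+1,n}).
$$
After replacing $\kappa$ by $\kappa^3$, we therefore may and do assume that (A) holds for all $t\in\ZZ$, and also that $q_t\leq\kappa$.

We call a probability {\em predictive at time $s$} if it is a mixture of the measures $M_s(u,\cdot)$. The measures $\zeta_s$ are of this form, and $\Phi_{s,t}$ preserves this property. The following estimates are of a standard type~\cite{dm}.

\begin{lem}\label{lem-semigroup}
For $s<t$, the functions $p_{s,t}$, $q_{s,t}$, $h_{s,t}$ are at most $\kappa$, and $p_{s,t}\geq1/\kappa$ if $t-s\geq\ell$. If $\zeta,\zeta'$ are predictive at time $s$ and $t\geq s$, then
\begin{gather}
\zeta\leq\kappa\,\eta_s,\qquad\kappa^{-2}\leq\zeta(h_{s,t})\leq\kappa,\qquad\mbox{in particular}\quad\zeta(\oG_s)\geq\kappa^{-2},\label{pred1}\\
\zeta\oQ_{s,t}\geq\kappa^{-1}\eta_t\quad\mbox{and}\quad\Phi_{s,t}(\zeta)\geq\kappa^{-2}\eta_t\qquad\mbox{if } t-s\geq\ell,\label{pred2}\\
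\Vert\Phi_{s,t}(\zeta)-\Phi_{s,t}(\zeta')\Vert\leq\kappa^3(1-\kappa^{-2})^{\lfloor(t-s)/\ell\rfloor}\,\Vert\zeta-\zeta'\Vert.\label{stability}
\end{gather}
\end{lem}
\proof
The first sentence follows from (\ref{chapman}) with $r=s+1$ and $r=s+\ell$. The density of $\zeta\oQ_{s,t}$ is a mixture of the functions $p_{s-1,t}(u,\cdot)$. Together with $h_{s,t+\ell}\leq\kappa h_{s,t}$, this gives (\ref{pred1}) and (\ref{pred2}).

The measure $\Phi_{s,t}(\zeta)$ is obtained by reweighting $\zeta$ by $h_{s,t}$ and then applying Markov kernels of the form $\oQ_{r,r'}(u,dv)h_{r',t}(v)/h_{r,t}(u)$. By (\ref{pred1}), the reweighting multiplies distances by at most $\kappa^3$. When $r'=r+\ell$, the kernel dominates $\kappa^{-2}$ times the probability $h_{r',t}\,\eta_{r'}$. This proves (\ref{stability}).
\cqfd

\section{Entropy estimates for a fixed number of particles}\label{sec-entropy}

In this section $N\geq2$ is arbitrary, and
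$$
L=\lceil4\ell\kappa^2\rceil\geq\ell+3,\qquad\delta=(\kappa^2N)^{-(L+N)}.
$$

\subsection{Erasing blocks of the frozen trajectory}

Given all the particles, draw independently for each $t$ and $i$ an ancestor $A_t^i$, with probability proportional to $q_t(\xi_{t-1}^j,\xi_t^i)$ for the value $j$, and equal to $1$ if these weights vanish. The backward pass can then be realized as $J_{t-1}=A_t^{J_t}$. As in~\cite{ljs}, these variables can be generated forward in time. Given the past, the pairs $(A_t^i,\xi_t^i)$, $1\leq i\leq N$, are independent, and
\begin{align}
\PP(A_t^i=j,\ \xi_t^i\in dv)&=\frac{\oQ_t(\xi_{t-1}^j,dv)}{N\,m_{t-1}(\oG_{t-1})}\geq\frac{\oQ_t(\xi_{t-1}^j,dv)}{\kappa N}\qquad(i\geq2),\label{anc-free}\\
\PP(A_t^1=j)&\geq\frac{q_t(\xi_{t-1}^j,x_t)}{\kappa N}.\label{anc-frozen}
\end{align}

\begin{lem}\label{lem-erasure}
Let $T=a+L\ZZ$ with $a\in\ZZ$. Let $U\subset\ZZ$ be the random set obtained by deleting each block $I_s=\{s+1,\ldots,s+L-1\}$, $s\in T$, independently with probability $\delta$. There are Markov kernels $R_U$ such that
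\begin{equation}\label{erasure}
\KK(x,\cdot)=\EE\left[R_U(x_U,\cdot)\right]\qquad\mbox{for all } x\in E,\quad\mbox{where } x_U=(x_t)_{t\in U}.
\end{equation}
In addition, for all $x\in E$ and $0\leq t\leq n$,
\begin{equation}\label{refresh}
\PP\left(J_t\neq1,\ q_t(y_{t-1},y_t)\geq\delta/2\right)\geq\delta/2 .
\end{equation}
\end{lem}
\proof
Only finitely many blocks meet $[0,n]$. Fix $s\in T$ and put $r=s+L$. Let $O_s$ record the free particles at time $r$ and, for each of the $N$ particles at time $r$, the states of its ancestral line at the times in $I_s$ and the index of its ancestor at time $s$. The output $y$ is a function of $x_T$ and of the variables $O_s$. The conditional law of $O_s$ given the past up to time $s$ is a kernel $\Gamma(\xi_s,x_{I_s},x_r;\cdot)$, and $\xi_s$ is determined by $O_{s-L}$ and $x_s$.

Consider the event
$$
\Omega=\{A_t^2=2\mbox{ for } s+2\leq t<r\}\cap\{A_r^j=2\mbox{ for all } j\}.
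$$
On $\Omega$, every ancestral line passes through the states $z_t=\xi_t^2$, $t\in I_s$. So $O_s$ is a fixed function of $A_{s+1}^2$, $(z_t)_{t\in I_s}$ and $\xi_r^2,\ldots,\xi_r^N$. Apply (\ref{anc-free}) and (\ref{anc-frozen}), and integrate out the other particles. The law of these variables, restricted to $\Omega$, dominates the measure
\begin{equation}\label{minorant}
\lambda(dj,dz_{s+1})\ \prod_{t=s+2}^{r-1}\frac{\oQ_t(z_{t-1},dz_t)}{\kappa N}\ \frac{q_r(z_{r-1},x_r)}{\kappa N}\ \prod_{i=2}^N\frac{\oQ_r(z_{r-1},d\xi_r^i)}{\kappa N},
\end{equation}
where $\lambda$ is the law of $(A_{s+1}^2,\xi_{s+1}^2)$ given $\xi_s$. This measure does not depend on $x_{I_s}$. Its mass is
$$
(\kappa N)^{-(L+N-2)}\ \zeta_{s+1}\oQ_{s+1,r-1}\left(q_r(\cdot,x_r)\,\oG_{r-1}^{\,N-1}\right)
\geq(\kappa N)^{-(L+N-2)}\,\kappa^{-N}\,\eta_{r-1}\left(q_r(\cdot,x_r)^N\right)\geq\delta .
$$
Here we used (\ref{pred2}), the inequality $\oG_{r-1}\geq q_r(\cdot,x_r)/\kappa$, and Jensen's inequality with (\ref{normalization}).

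It follows that $\Gamma=\delta\Gamma'+(1-\delta)\Gamma''$, where $\Gamma',\Gamma''$ are Markov kernels and $\Gamma'$ does not depend on $x_{I_s}$. Choose between $\Gamma'$ and $\Gamma''$ by independent coin tosses made before the forward pass. This gives (\ref{erasure}).

For (\ref{refresh}), take $s=t-2$. On $\Omega$ we have $J_t=2$ and $(y_{t-1},y_t)=(z_{t-1},z_t)$. Every factor in (\ref{minorant}) has mass at most one. Hence (\ref{minorant}) gives mass at most $\delta/2$ to the set $\{q_t(z_{t-1},z_t)<\delta/2\}$, and at least $\delta/2$ to its complement.
\cqfd

\subsection{Contraction of the relative entropy}

Fix $\mu$ with $\Ent(\mu|\pi)<\infty$. For sets of times $I,I'$, let $\Ea(I)$ be the relative entropy of the $I$-marginal of $\mu$ with respect to that of $\pi$, and put $\Ea(I|I')=\Ea(I\cup I')-\Ea(I')$. By the chain rule, $\Ea(I|I')$ is the $\mu$-average of the relative entropy of the conditional laws of $x_I$ given $x_{I'}$. Convexity of the relative entropy gives
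\begin{equation}\label{conditioning}
\Ea(I|I')\leq\Ea(I|I'')\quad\mbox{if } I'\subset I''\mbox{ and, under $\pi$, $x_I$ and $x_{I''}$ are independent given $x_{I'}$.}
\end{equation}

\begin{lem}\label{lem-subsample}
We have $\sum_{0\leq a<L}\Ea(a+L\ZZ)\leq2\ell\kappa^2\,\Ea(\ZZ)$.
\end{lem}
\proof
We first recall the perturbation argument of Holley and Stroock~\cite{hs}. Let $P$ be a probability on pairs $(u,v)$ whose density with respect to a product probability $P_0$ takes values in $[b,\kappa^2b]$. For $f\geq0$, the entropy functional of $f$ under $P$ is
$$
\inf_{g>0}\int\left(f\log(f/g)-f+g\right)dP,
$$
the infimum being over constants. The averaged conditional entropy given $u$ (or given $v$) is the same infimum over functions of $u$ (or of $v$). The integrand is nonnegative, and under $P_0$ the entropy is at most the sum of the two conditional entropies. Therefore, under $P$, the entropy is at most $\kappa^2$ times that sum.

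Put $d_t=\Ea(\{t\}|(-\infty,t-1])$, so that $\sum_td_t=\Ea(\ZZ)$, and put $e(s,t)=\Ea(\{t\}|(-\infty,s])$. Let $r=t-\ell>s$. Under $\pi$, given $x_{(-\infty,s]}$, the pair $(x_r,x_t)$ has a law proportional to
$$
\left[q_{s,r}(x_s,u)\,\oG_r(u)\,\eta_r(du)\right]\ p_{r,t}(u,v)\ \left[h_{t,\,t\vee n}(v)\,\eta_t(dv)\right],
$$
with $\kappa^{-1}\leq p_{r,t}\leq\kappa$. Let $g=\Ea(\{t\}|(-\infty,s]\cup\{r\})$, so that the conditional entropy of the pair is $e(s,r)+g$. The inequality above, averaged over $x_{(-\infty,s]}$ under $\mu$, reads
$$
e(s,r)+g\leq\kappa^2\left[\,g+\left(e(s,r)+g-e(s,t)\right)\right].
$$
By (\ref{conditioning}) and the chain rule, $g\leq e(r,t)\leq d_{r+1}+\cdots+d_t$. Hence
$$
e(s,t)\leq(1-\kappa^{-2})\,e(s,t-\ell)+2\,(d_{t-\ell+1}+\cdots+d_t).
$$
This also holds when $t-\ell\leq s<t$, since then $e(s,t)\leq d_{s+1}+\cdots+d_t$. Iterating, we obtain
$$
e(s,t)\leq2\sum_{j\geq0}(1-\kappa^{-2})^j\sum_{0\leq i<\ell}d_{t-j\ell-i}.
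$$
Finally, the chain rule, the Markov property of $\pi$ and (\ref{conditioning}) give $\Ea(a+L\ZZ)\leq\sum_{t\in a+L\ZZ}e(t-L,t)$. Summing over $a$ proves the lemma.
\cqfd

\begin{prop}\label{prop-entropy}
For every probability $\mu$ on $E$, we have $\Ent(\mu\KK|\pi)\leq(1-\delta/2)\,\Ent(\mu|\pi)$.
\end{prop}
\proof
We may assume that $\Ent(\mu|\pi)=\Ea(\ZZ)$ is finite. By Lemma~\ref{lem-subsample} and the choice of $L$, some $T=a+L\ZZ$ satisfies $\Ea(T)\leq\Ea(\ZZ)/2$. Let $U$ be as in Lemma~\ref{lem-erasure}. Since $\pi\KK=\pi$, convexity and the data processing inequality applied to (\ref{erasure}) give $\Ent(\mu\KK|\pi)\leq\EE\,\Ea(U)$.

Under $\pi$ the blocks are independent given $x_T$. So the chain rule and (\ref{conditioning}) give
$$
\Ea(U)\leq\Ea(T)+\sum_{s\in T}1_{\{I_s\subset U\}}\ \Ea\left(I_s\,|\,T\cup(-\infty,s]\right).
$$
Without the indicators, the last sum equals $\Ea(\ZZ)-\Ea(T)$. Therefore
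$$
\EE\,\Ea(U)\leq\Ea(T)+(1-\delta)\left(\Ea(\ZZ)-\Ea(T)\right)\leq(1-\delta/2)\,\Ea(\ZZ),
$$
as required.
\cqfd

\subsection{From entropy to total variation}

The law $\KK^k(x,\cdot)$ can have infinite relative entropy for every $k$, because a frozen state may survive all the iterations. We remove an event of small probability to obtain a law with a controlled density.

\begin{prop}\label{prop-small}
For all $n,k\geq0$ we have $\beta(\KK^k)\leq C_N(n+1)\,e^{-k/C_N}$.
\end{prop}
\proof
We first show that one transition is unlikely to reduce the weight of an edge by a large factor: for $\alpha>0$,
\begin{equation}\label{edge}
\PP\left(q_t(y_{t-1},y_t)<\alpha\,q_t(x_{t-1},x_t)\right)\leq\kappa N^2\alpha .
\end{equation}
Let $b=q_t(x_{t-1},x_t)$, which we may assume positive. The frozen particle at time $t$ selects an ancestor of weight less than $\alpha b$ with probability at most $N\alpha b/b$. By (\ref{anc-free}), a free particle does so with probability at most $N\alpha b/\oG_{t-1}(x_{t-1})\leq\kappa N\alpha$. A union bound over the $N$ particles gives (\ref{edge}).

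Run $k\geq1$ transitions from $x$ and call the result $Y$. Let $\Omega$ be the event that, for each $t\in[0,n]$, the event in (\ref{refresh}) occurs in at least one transition, and the event in (\ref{edge}) with $\alpha=e^{-k}$ occurs in none. Then
$$
\PP(\Omega^c)\leq(n+1)\left[(1-\delta/2)^k+\kappa N^2k\,e^{-k}\right].
$$
On $\Omega$ we have $q_t(Y_{t-1},Y_t)\geq(\delta/2)\,e^{-k^2}$ for every $t\in[0,n]$. Also, on $\Omega$, each $Y_t$ is one of the $k(N-1)$ free particles generated at time $t$.

By (\ref{pred1}), each free particle at time $t$ has conditional law at most $\kappa\eta_t$ given everything generated before it. So any fixed selection of one free particle for each $t$ has joint law at most $\kappa^{n+1}\bigotimes_t\eta_t$. Since $\pi$ has density $\prod_tq_t$ with respect to $\bigotimes_t\eta_t$, summing over the selections gives
$$
\PP(Y\in\cdot\,,\ \Omega)\leq\left(2\kappa Nk\,e^{k^2}/\delta\right)^{n+1}\pi .
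$$
If $\PP(\Omega)\geq1/2$, the law of $Y$ given $\Omega$ thus has relative entropy at most $C_N(n+1)k^2$. We run $k$ further transitions and apply Proposition~\ref{prop-entropy} and Pinsker's inequality:
$$
\Vert\KK^{2k}(x,\cdot)-\pi\Vert\leq2\,\PP(\Omega^c)+\left(C_N(n+1)\,k^2(1-\delta/2)^k\right)^{1/2}.
$$
This inequality is trivial if $\PP(\Omega)<1/2$. The proposition follows, since $\beta(\KK^k)$ is nonincreasing in $k$.
\cqfd

\section{Coupling estimates for large populations}\label{sec-coupling}

We run two forward passes with frozen trajectories $x,x'\in E$. At each time $s$, the pairs $(\xi_s^i,\xi_s^{\prime i})$, $i\geq2$, are drawn independently from a maximal coupling of $\zeta_s$ and $\zeta_s'$. Let $\Fa_s$ be generated by both systems up to time $s$, and put
$$
D_s=\#\{1\leq i\leq N:\xi_s^i\neq\xi_s^{\prime i}\},\qquad w_s=N\Vert\zeta_s-\zeta_s'\Vert .
$$
The variable $w_s$ is $\Fa_{s-1}$-measurable. Given $\Fa_{s-1}$, the variable $D_s-1_{\{x_s\neq x_s'\}}$ is binomial with parameters $N-1$ and $w_s/N$. We write $|Z|_s=\EE(|Z|^8|\Fa_s)^{1/8}$.

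\subsection{Local sampling errors}

Let $\varphi$ be an $\Fa_{r-1}$-measurable random function with $|\varphi|\leq1$. The frozen particle contributes $O(1/N)$ to $(m_r-\zeta_r)(\varphi)$. The Marcinkiewicz-Zygmund inequality for the free particles therefore gives
\begin{equation}\label{mz}
\left|(m_r-\zeta_r)(\varphi)\right|_{r-1}\leq C/\sqrt N,\qquad\PP\left(m_r(\oG_r)<\kappa^{-2}/2\ \big|\ \Fa_{r-1}\right)\leq C/N,
\end{equation}
where the second bound uses (\ref{pred1}). Moreover $\varphi(\xi_r^i)-\varphi(\xi_r^{\prime i})$ has conditional variance at most $4w_r/N$ for $i\geq2$, so that
\begin{equation}\label{mz-pair}
\EE\left(\left|(m_r-m_r'-\zeta_r+\zeta_r')(\varphi)\right|\ \big|\ \Fa_{r-1}\right)\leq C\sqrt{1+w_r}\,/N .
\end{equation}

\begin{lem}\label{lem-lln}
Let $s\leq r$ and $\nu_r=\Phi_{s,r}(\zeta_s)$. For $\varphi$ as above,
\begin{equation}\label{lln}
\left|(m_r-\nu_r)(\varphi)\right|_{s-1}\leq C_{r-s}/\sqrt N .
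\end{equation}
In particular, if $0\leq\varphi\leq1$, then
\begin{equation}\label{one-sided}
\left|\left(\kappa^{-2}\eta_r(\varphi)-m_r(\varphi)\right)_+\right|_{r-\ell-1}\leq C/\sqrt N .
\end{equation}
\end{lem}
\proof
By (\ref{mz}), the estimate (\ref{lln}) follows from $\big|\,\Vert\zeta_r-\nu_r\Vert\,\big|_{s-1}\leq C_{r-s}/\sqrt N$. We prove the latter by induction on $r$; it is trivial for $r=s$. The densities of $\zeta_{r+1}$ and $\nu_{r+1}$ at $v$ are $a/b$ and $\tilde a/\tilde b$, where
\begin{equation}\label{ratios}
(a,b)=\left(m_r(q_{r+1}(\cdot,v)),\,m_r(\oG_r)\right),\qquad(\tilde a,\tilde b)=\left(\nu_r(q_{r+1}(\cdot,v)),\,\nu_r(\oG_r)\right).
\end{equation}
Since $a/b\leq\kappa$ and $\tilde b\geq\kappa^{-2}$, we have $|a/b-\tilde a/\tilde b|\leq\kappa^2(|a-\tilde a|+\kappa|b-\tilde b|)$. Apply (\ref{lln}) at time $r$ and integrate over $v$, using Minkowski's inequality. This completes the induction. Finally, (\ref{one-sided}) follows from (\ref{lln}) with $s=r-\ell$ and from (\ref{pred2}).
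\cqfd

\subsection{Propagation of discrepancies}

Exact coalescence of two particle filters within $O(\log N)$ steps is studied in~\cite{forgetting,klsv}. We need to control the total number of discrepancies, with no logarithmic loss.

\begin{prop}\label{prop-forward}
There are $N_0$, $C$ and $\theta<1$, depending only on $(\kappa,\ell)$, such that for $N\geq N_0$,
\begin{equation}\label{total}
\sum_s\EE D_s\leq C\,d(x,x').
\end{equation}
If $x$ and $x'$ differ only at time $t$, then $D_s=0$ for $s<t$, and
\begin{equation}\label{decay}
\EE(D_s|\Fa_{t-1})\leq C\theta^{s-t}\qquad\mbox{for } s\geq t .
\end{equation}
\end{prop}
\proof
{\em Step 1: comparison with the deterministic flows.} Fix $s$, write $\EE_s=\EE(\cdot|\Fa_{s-1})$, and let $\nu_r=\Phi_{s,r}(\zeta_s)$ and $\nu_r'=\Phi_{s,r}(\zeta_s')$. We claim that, for $r\geq s$,
\begin{equation}\label{second-order}
\EE_s\Vert\zeta_r-\zeta_r'-\nu_r+\nu_r'\Vert\leq C_{r-s}\sqrt{1+w_s}\,/N .
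\end{equation}
The left-hand side vanishes for $r=s$. Suppose that (\ref{second-order}) holds at time $r$. By (\ref{stability}) we have $\Vert\nu_r-\nu_r'\Vert\leq Cw_s/N$, and so $\EE_sw_r\leq C_{r-s}(1+w_s)$. Then (\ref{mz-pair}) and Jensen's inequality give, for every deterministic $\varphi$ with $|\varphi|\leq\kappa$,
\begin{equation}\label{second-order-2}
\EE_s\left|(m_r-m_r'-\nu_r+\nu_r')(\varphi)\right|\leq C_{r-s}\sqrt{1+w_s}\,/N .
\end{equation}
The function $F(a,b)=a/b$ has bounded first and second derivatives on the rectangle $[0,\kappa]\times[\kappa^{-2}/2,\kappa]$. Integrating $\nabla F$ along the segments $[P',P]$ and $[V',V]$ gives, for any four points of this rectangle,
$$
|F(P)-F(P')-F(V)+F(V')|\leq C\,|P-P'-V+V'|+C\,|V-V'|\left(|P-V|+|P'-V'|\right).
$$
Take for $P$ and $V$ the two pairs in (\ref{ratios}), and for $P'$ and $V'$ their analogues in the second system. By (\ref{mz}), these points lie in the rectangle outside an event of conditional probability at most $C/N$. On that event the left-hand side is still at most $2\kappa$, by (\ref{pred1}).

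The first term on the right is controlled by (\ref{second-order-2}). In the second term, $|V-V'|\leq Cw_s/N$. By (\ref{lln}), this term has conditional mean at most $C_{r-s}\,w_sN^{-3/2}\leq C_{r-s}\sqrt{w_s}/N$, because $w_s\leq N$. Integrating over $v$ proves (\ref{second-order}) at time $r+1$.

\smallskip
{\em Step 2: a drift inequality.} Choose $L'\geq1$ so that the coefficient in (\ref{stability}) is at most $1/4$ when $t-s=L'$. By (\ref{second-order}), there is $C_1\geq1$ such that
\begin{equation}\label{drift}
\EE_sw_{s+L'}\leq w_s/4+C\sqrt{1+w_s}\leq w_s/2+C_1,\qquad\EE_sw_r\leq C(1+w_s)\quad(s\leq r\leq s+L').
\end{equation}
Set $K=4C_1$, $N_0=\lceil2K\rceil$, $\gamma=4^{-K}$ and $B=2C_1/\gamma$, and define $W(w)=w+B\,1_{\{w>0\}}$.

Suppose first that $x$ and $x'$ agree on $[s,s+L')$. Then $D_s=0$ implies $w_{s+L'}=0$, and there are three cases.
\begin{itemize}
\item If $w_s=0$, then $W(w_{s+L'})=0$.
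\item If $0<w_s\leq K$, then $D_s=0$ with conditional probability at least $(1-K/N)^N\geq\gamma$. So $\EE_sW(w_{s+L'})\leq w_s/2+B(1-\gamma/2)$.
\item If $w_s>K$, then $\EE_sW(w_{s+L'})\leq3w_s/4+B$.
\end{itemize}
In each case the bound is at most $\theta_0W(w_s)$, where $\theta_0=\max\{1-\gamma/2,\ (3K/4+B)/(K+B)\}<1$. Without any agreement between $x$ and $x'$, (\ref{drift}) still gives the bound $w_s/2+C_1+B$. Hence
\begin{equation}\label{lyapunov}
\EE_sW(w_{s+L'})\leq\theta_0W(w_s)+(C_1+B)\,\#\{r\in[s,s+L'):x_r\neq x_r'\}.
\end{equation}

\smallskip
{\em Step 3: conclusion.} We have $w_s=0$ outside $[1,n]$, and $\EE_sD_s\leq w_s+1_{\{x_s\neq x_s'\}}$. Taking expectations in (\ref{lyapunov}) and summing over $s$ gives (\ref{total}).

If $x$ and $x'$ differ only at $t$, then $w_s=0$ for $s\leq t$. So (\ref{drift}) gives $\EE_tW(w_r)\leq C$ for $t<r\leq t+L'$. Iterating (\ref{lyapunov}) from these times gives (\ref{decay}).
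\cqfd

\subsection{The backward pass}

Since the densities may vanish, the backward chain need not mix for every realization of the particles. We first show that it does so on most time intervals. Define $\widehat p_{s,r}$ by the recursion (\ref{multistep}), with the measures $\eta$ replaced by the empirical measures $m$. Consider the events
\begin{align*}
\mathcal C_s&=\left\{m_s\left(q_{s+1}(\cdot,\xi_{s+1}^j)\right)\geq\kappa^{-2}/2\ \mbox{ for all } j\right\},\\
\mathcal B_s&=\left\{m_s(\oG_s)\geq\kappa^{-2}/2,\quad\widehat p_{s,s+\ell}(\xi_s^i,\xi_{s+\ell}^j)\geq\kappa^{1-2\ell}/2\ \mbox{ for all } i,j\right\}.
\end{align*}

\begin{lem}\label{lem-good}
We have $\PP(\mathcal C_s^c)\leq C/N^3$ and $\PP(\mathcal B_s^c|\Fa_{s-\ell})\leq C/N$. On $\mathcal B_s$, the backward transition from $J_{s+\ell}$ to $J_s$ has Dobrushin coefficient at most $1-\epsilon$, where $\epsilon=\kappa^{-3\ell-1}/4$.
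\end{lem}
\proof
For fixed $v$, (\ref{one-sided}) and (\ref{normalization}) show that $m_s(q_{s+1}(\cdot,v))<\kappa^{-2}/2$ with probability at most $C/N^4$. The point $\xi_{s+1}^j$ is either deterministic or has law at most $\kappa\eta_{s+1}$ given $\Fa_s$. A union bound over $j$ gives the first assertion.

Fix $i$ and, for $s<r\leq s+\ell$, put
$$
e_r(v)=\left(\kappa^{-2(r-s-1)}p_{s,r}(\xi_s^i,v)-\widehat p_{s,r}(\xi_s^i,v)\right)_+ .
$$
Then $e_{s+1}=0$. The function $\varphi=\widehat p_{s,r}(\xi_s^i,\cdot)\,q_{r+1}(\cdot,v)$ is $\Fa_{r-1}$-measurable and bounded by $\kappa^{r-s+1}$, and
$$
e_{r+1}(v)\leq\eta_r(e_r)+\left(\kappa^{-2}\eta_r(\varphi)-m_r(\varphi)\right)_+ .
$$
By (\ref{one-sided}) and induction, $\sup_v|e_{s+\ell}(v)|_{s-\ell}\leq C/\sqrt N$. In view of $({\rm A}_3)$, for fixed $v$ we therefore have $\widehat p_{s,s+\ell}(\xi_s^i,v)<\kappa^{1-2\ell}/2$ with conditional probability at most $C/N^4$. The function $\widehat p_{s,s+\ell}$ is $\Fa_{s+\ell-1}$-measurable, so we can substitute $v=\xi_{s+\ell}^j$ as before. A union bound over $(i,j)$ and (\ref{mz}) give the second assertion.

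Each one-step backward probability is at least the corresponding weight divided by $\kappa N$. Summing over the intermediate indices, the probability of going from $J_{s+\ell}=j$ to $J_s=i$ is at least
$$
\kappa^{-\ell}N^{-1}\,\oG_s(\xi_s^i)\ \widehat p_{s,s+\ell}(\xi_s^i,\xi_{s+\ell}^j).
$$
On $\mathcal B_s$, this dominates a measure in $i$ that does not depend on $j$ and has mass at least $\epsilon$.
\cqfd

We also need a one-step estimate. Condition on both particle systems, suppose that $y_{s+1}=y'_{s+1}=v$, and couple $J_s$ and $J_s'$ maximally. Let $Z_0$ be the sum of the weights $q_{s+1}(\xi_s^j,v)$ over the indices $j$ with $\xi_s^j=\xi_s^{\prime j}$. In both systems the total weight is at most $Z_0+\kappa D_s$. So, with probability at least $Z_0/(Z_0+\kappa D_s)$, the two passes choose the same index and this index carries the same state. Hence, whenever the denominator below is positive,
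\begin{equation}\label{split}
\PP\left(y_s\neq y_s'\ \big|\ \xi,\xi',\ y_{s+1}=y_{s+1}'=v\right)\leq\frac{\kappa D_s}{N\,m_s(q_{s+1}(\cdot,v))}.
\end{equation}

\begin{prop}\label{prop-large}
There are $N_1$ and $C$, depending only on $(\kappa,\ell)$, such that $\beta(\KK^k)\leq(n+1)(C/N)^k$ for $N\geq N_1$.
\end{prop}
\proof
Take $N_1\geq N_0$ so large that $\PP(\mathcal B_s|\Fa_{s-\ell})\geq1/2$ for $N\geq N_1$. Let $x,x'$ differ only at time $t$, and condition on the two particle systems. Starting after time $n$, couple the backward indices maximally as long as the selected states agree. Say that the passes {\em split at $s$} if $s$ is the largest time with $y_s\neq y_s'$.

The two systems coincide before time $t$, so a split can only occur at some $s\geq t$. By (\ref{split}), its conditional probability is at most
$$
\sigma_s=2\kappa^3D_s/N+1_{\{D_s>0\}}1_{\mathcal C_s^c}.
$$
After a split, run the passes independently down to time $t-1$. From then on they have the same transitions. Couple their $\ell$-step transitions maximally, and keep them together once they meet. By Lemma~\ref{lem-good}, the conditional expected number of disagreements before time $t$ is at most
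$$
R=\ell\sum_{j\geq0}\ \prod_{1\leq i\leq j}\left(1-\epsilon\,1_{\mathcal B_{t-1-i\ell}}\right).
$$
This variable is $\Fa_{t-1}$-measurable. Since $\mathcal B_s\in\Fa_{s+\ell}$, we can keep every second factor and condition successively. This shows that the fourth power of the $j$-th product has mean at most $(1-\epsilon/2)^{\lfloor j/2\rfloor}$. Therefore $\EE R^4\leq C$.

We have constructed a coupling such that
$$
\EE\,d(y,y')\leq\sum_{s\geq t}\EE\left[\sigma_s\,(s-t+1+R)\right].
$$
By (\ref{decay}), $\EE[D_s(s-t+1+R)]\leq C(s-t+1)\theta^{s-t}$. By H\"older's inequality, (\ref{decay}) and Lemma~\ref{lem-good}, the contribution of the second term of $\sigma_s$ is at most
$$
\PP(D_s>0)^{1/4}\ \PP(\mathcal C_s^c)^{1/2}\ \left(\EE(s-t+1+R)^4\right)^{1/4}\leq C(s-t+1)\,\theta^{(s-t)/4}/N .
$$
Summing over $s$ gives $\EE\,d(y,y')\leq C/N$.

We conclude by path coupling~\cite{bd}. Since $E$ is a product set, any two trajectories are joined in $E$ by changing one coordinate at a time. So $\KK$ multiplies Lipschitz constants for $d$ by at most $C/N$. Indicator functions are $1$-Lipschitz and $d\leq n+1$, which proves the proposition.
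\cqfd

\section{Proofs of the main theorems}\label{sec-proofs}

\noindent{\bf Proof of Theorem~\ref{theo-main}:}
The entropy estimate is Proposition~\ref{prop-entropy}. For $n=0$ we have $\KK(x,\cdot)=N^{-1}\delta_x+(1-N^{-1})\eta_0$, and (\ref{main}) holds with any $c\geq1$. Let $n\geq1$.

Let $C$ be the constant of Proposition~\ref{prop-large}, and put $N_2=\max(N_1,2C)$. If $N\geq N_2$ and $c\geq2C$, then $C/N\leq c/(c+N-1)$, which gives the bound on $\beta(\KK^k)$.

For each of the finitely many $N<N_2$, take $C_N\geq1$ as in Proposition~\ref{prop-small}, and choose $\alpha\in(0,1]$ with $(2C_N)^\alpha\leq2$. Since $\beta(\KK^k)\leq1$ and $n+1\geq2$,
$$
\beta(\KK^k)\leq\left(C_N(n+1)\,e^{-k/C_N}\right)^\alpha\leq(n+1)\,e^{-\alpha k/C_N}.
$$
It now suffices to take $c$ so large that $e^{-\alpha/C_N}\leq\rho:=c/(c+N-1)$ for all these $N$.

For a bounded centered function $f$, we obtain $\sup|\KK^kf|\leq2(n+1)\rho^k\sup|f|$ for all $k$. As $\KK$ is self-adjoint, the spectral measure of $f$ is supported in $[-\rho,\rho]$. Such functions are dense in $\LL^2_0(\pi)$, so $\Vert\KK\Vert_{\LL^2_0(\pi)}\leq\rho$.
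\cqfd

\noindent{\bf Proof of Theorem~\ref{theo-lower}:}
Let $f(x)=\varphi(x_n)$, where $\eta_n(\varphi)=0$ and $\eta_n(\varphi^2)=1$. By duality, $\pi(f\,\KK f)$ is the mean of $m_n(\varphi)^2$ under the many-body law. Under that law the particles at time $n$ are conditionally independent and identically distributed given the past, and each has marginal law $\eta_n$. Hence this mean is at least $1/N$.

Under (S), with the original value of $\kappa$, we have $\kappa^{-2}\leq q_t\leq\kappa^2$. So $J_t=1$ has conditional probability at least $(\kappa^4N)^{-1}$, given the particles, the later indices and all earlier iterations. The events $\{J_t=1\}$, over all times and iterations, therefore dominate independent trials with this success probability. Thus the probability that some coordinate of $x$ survives $k$ iterations is at least the right-hand side of (\ref{lower}). The set of trajectories sharing a coordinate with $x$ is $\pi$-null, and (\ref{lower}) follows.
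\cqfd

\noindent{\bf Proof of Theorem~\ref{theo-imc}:}
We work in the extended model of Section~\ref{sec-prelim}, where $\kappa^{-2}\leq q_t\leq\kappa$. Every backward probability then lies in $[\kappa^{-3}/N,\kappa^3/N]$. Condition on the particles and on the indices after time $s$.

If $y_{s+1}=y_{s+1}'$, then (\ref{split}) bounds the probability of $y_s\neq y_s'$ by $\kappa^3D_s/N$. Otherwise $J_s\neq J_s'$ has probability at most $1-\kappa^{-3}$, and $J_s$ is one of the $D_s$ discrepant indices with probability at most $\kappa^3D_s/N$. Thus
$$
\PP(y_s\neq y_s')\leq(1-\kappa^{-3})\,\PP(y_{s+1}\neq y_{s+1}')+\kappa^3\,\EE D_s/N .
$$
Summing over $s$ and using (\ref{total}) gives $\EE\,d(y,y')\leq(C/N)\,d(x,x')$. Iteration and Markov's inequality give the bound on $\tau$.
\cqfd

\section{Some counterexamples and open questions}\label{sec-last}

\subsection{The role of the assumptions}

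{\em The ancestral sampler.} Let $G_t=1$. The selected ancestral line avoids the frozen particle at all times with probability $(1-1/N)^{n+1}$, and its initial state then has law $\eta_0$. Otherwise it starts at $x_0$. So every centered function of $x_0$ is an eigenfunction of the ancestral kernel, with eigenvalue
$$
\lambda_{n,N}=1-(1-1/N)^{n+1}.
$$
Theorem~\ref{theo-main} is therefore false for that kernel, even when $\kappa=\ell=1$.

\smallskip
{\em Without $({\rm A}_3)$.} Let $G_t=1$, let $\eta_0$ be uniform on two points, and let $M_t$ be the identity. Conditions $({\rm A}_1)$ and $({\rm A}_2)$ hold, and so does the stability condition (H) of~\cite{dkp}. On constant trajectories the backward and ancestral kernels coincide, so $\Vert\KK\Vert_{\LL^2_0(\pi)}=\lambda_{n,N}$. In particular, the condition used for (\ref{dkp-bound}) does not by itself give a rate that is uniform in $n$.

\smallskip
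{\em Without $({\rm A}_2)$.} Let $G_t=1$ and take the chain $(U_t,U_{t+1})$, where the $U_t$ are independent and uniform on a set of even size $r$. Conditions $({\rm A}_1)$ and $({\rm A}_3)$ hold with $\kappa=1$ and $\ell=2$, for every $r$. Outside an event of probability at most $(n+1)N^2/r$, the particles have distinct second coordinates at each time, and the backward pass then follows the ancestral line. Testing on a centered $\pm1$-valued function of $x_0$ gives
$$
\Vert\KK\Vert_{\LL^2_0(\pi)}\geq\lambda_{n,N}-2(n+1)N^2/r .
$$
So the constants in $({\rm A}_1)$ and $({\rm A}_3)$ alone do not control the spectral gap.

\smallskip
{\em Without $({\rm A}_1)$.} Let $M_t(u,\cdot)=\eta_t$ have no atoms, so that $p_t=1$. For $t<n$, Jensen's inequality shows that $x_t$ is retained with probability at least $\oG_t(x_t)/(\oG_t(x_t)+N-1)$. The $k$-th power of this ratio is a lower bound for $\beta(\KK^k)$. Hence (\ref{main}) fails for every $c$ if $\sup_{t,u}\oG_t(u)=\infty$.

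\subsection{Open questions}

Our estimates are sharp in $n$ and $N$ up to the constant $c$, but the dependence of $c$ on $(\kappa,\ell)$ given by the proof is poor. The entropy constant in Proposition~\ref{prop-entropy} deteriorates as $N$ grows, and we do not know whether, under (A), the relative entropy also contracts by a factor $O(1/N)$. Theorem~\ref{theo-imc} requires $N\geq N_0$; whether that particular coupling meets in logarithmic time for all $N\geq2$ remains open. Finally, it would be interesting to decide whether the sampler has a cutoff for fixed $N$ as $n\to\infty$.

\end{document}
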